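\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Fluctuations and coalescence of bumping routes]{Brownian fluctuations and coalescence of bumping routes in the Robinson--Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a functional central limit theorem for the bumping route of a number $\alpha$ inserted into the Robinson--Schensted tableau of $n$ independent uniform random variables. On the scale $n^{1/4}$, the deviation of the route from the Romik--\'Sniady limit curve is an explicitly weighted and time-changed Brownian motion. Routes of different numbers are asymptotically independent, while routes of numbers that differ by an amount of order $n^{-1/4}$ converge, together with their merging times, to coalescing Brownian motions. We also bound the deviation by $O(n^{1/4}\sqrt{\log n})$ for all $\alpha$ simultaneously. Applied to the last box of a single route, the theorem gives the Gaussian limit conjectured by Marciniak and \'Sniady.
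\end{abstract}

\maketitle

\section{Introduction}

When the Robinson--Schensted algorithm is run on a long random sequence, much of its output is deterministic to first order. The basic example is the limit shape theorem of Logan--Shepp \cite{LS} and Vershik--Kerov \cite{VK}; see \cite{Romik} for an account of the subject. Romik and \'Sniady found that a single step of the algorithm is also asymptotically deterministic. They first located the box that the step creates \cite{RS15}, and then the whole route leading to that box \cite{RS16}. This paper describes the randomness that remains.

We begin with the definitions. An \textbf{increasing tableau} is a Young diagram filled with distinct real numbers that increase along rows and columns. The box in column $x$ and row $y$ is written $(x,y)$. To \textbf{insert} a number into a tableau, one puts it in the first row in place of the leftmost larger entry, inserts that entry into the second row by the same rule, and continues. The process stops when a number meets no larger entry and is appended to its row. The boxes visited form the \textbf{bumping route}.

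Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$, and let $T_n$ be the tableau built by inserting $X_1,\dots,X_n$ in turn into the empty tableau. For $\alpha\in[0,1]$, denote the bumping route of $\alpha$ in $T_n$ by
\[
\big(b_{n,\alpha}(j),j\big),\qquad 1\le j\le \ell_{n,\alpha}.
\]
For $\alpha\le t\le1$, let $\Phi_{n,\alpha}(t)$ be the first box of this route that is not occupied in $T_n$ by an entry $\le t$. In particular, $\Phi_{n,\alpha}(1)$ is the newly created box.

The limit curves are conveniently described in coordinates $t>0$, $0\le\theta\le\pi$ on the quadrant, given by
\begin{equation}\label{eq:coords}
x=\frac{2\sqrt t}{\pi}\big(\sin\theta+(\pi-\theta)\cos\theta\big),\qquad
y=\frac{2\sqrt t}{\pi}\big(\sin\theta-\theta\cos\theta\big).
\end{equation}
Let $F$ be the distribution function of the semicircle density $\rho(u)=\frac1{2\pi}\sqrt{(4-u^2)_+}$. For $t\ge\alpha$ define $\theta_\alpha(t)$ by $tF(2\cos\theta_\alpha(t))=\alpha$, and let $(x_\alpha(t),y_\alpha(t))$ be the point with coordinates $(t,\theta_\alpha(t))$. The function $y_\alpha$ increases strictly from $0$ to $\infty$. Put
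\[
\beta_\alpha(s)=x_\alpha\big(y_\alpha^{-1}(s)\big)\quad(s\ge0),\qquad \kappa(\alpha)=y_\alpha(1).
\]
The main theorem of \cite{RS16} amounts to the statement that, for each fixed $\alpha\in[0,1)$,
\begin{equation}\label{eq:RS}
\frac{\ell_{n,\alpha}}{\sqrt n}\xrightarrow{\ \prob\ }\kappa(\alpha),\qquad
\max_{1\le j\le\ell_{n,\alpha}}\left|\frac{b_{n,\alpha}(j)}{\sqrt n}-\beta_\alpha\Big(\frac j{\sqrt n}\Big)\right|\xrightarrow{\ \prob\ }0.
\end{equation}

Two later works are closest to ours. Marciniak, Ma\'slanka and \'Sniady \cite{MMS} followed a route in an infinite tableau into the first few columns, a different scaling regime, and obtained a Poisson limit there. Marciniak and \'Sniady \cite{MS26} proved Gaussian fluctuations of the \emph{last} box of the route for random tableaux of a given shape, with mean and variance expressed through the transition measure of that shape. For the tableau $T_n$ they left the corresponding statement as a conjecture.

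To state our result we need a clock and a weight. With $\theta=\theta_\alpha(t)$, let
\begin{equation}\label{eq:tau}
\tau_\alpha(t)=\frac{2}{3\pi}\,t^{3/2}\sin^3\theta,\qquad
\gamma_\alpha(t)=\frac{\pi\sin\theta}{\sqrt t\,\big(\theta(\pi-\theta)+\sin^2\theta\big)}\qquad(t>\alpha).
\end{equation}
Set $\tau_\alpha(t)=0$ for $t\le\alpha$, and $\gamma_\alpha(\alpha)=\alpha^{-1/2}$ by continuity.

Fix distinct pairs $(\alpha_1,h_1),\dots,(\alpha_N,h_N)\in(0,1)\times\R$. Take independent standard Brownian motions $\widetilde W_i$ with $\widetilde W_i(0)=h_i$. Inductively, let $W_i$ follow $\widetilde W_i$ until it first meets some $W_{i'}$ with $i'<i$ and $\alpha_{i'}=\alpha_i$, and follow that $W_{i'}$ afterwards. The motions with a common value of $\alpha_i$ are then Arratia's \textbf{coalescing Brownian motions} \cite{Arratia}, and the families belonging to different values are independent. Put
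\[
Z_i(t)=W_i\big(\tau_{\alpha_i}(t)\big).
\]

\begin{thm}[Fluctuations and coalescence of bumping routes]\label{thm:main}
Let $b_i,\ell_i,\Phi_i$ describe the bumping route of $\alpha_i+h_in^{-1/4}$ in $T_n$. As $n\to\infty$, the following convergences in distribution hold jointly for $1\le i\le N$.
\begin{enumerate}
\item[(a)] Index the rows of the route by $j=j(s)=\min\big(\ell_i,1+\lfloor \ell_is/\kappa(\alpha_i)\rfloor\big)$. In the topology of uniform convergence in $s\in[0,\kappa(\alpha_i)]$,
\[
n^{1/4}\left(\frac{b_i(j)}{\sqrt n}-\beta_{\alpha_i}\Big(\frac j{\sqrt n}\Big)\right)\Longrightarrow\gamma_{\alpha_i}(t)Z_i(t),\qquad t=y_{\alpha_i}^{-1}(s).
\]
\item[(b)] In the topology of locally uniform convergence in $t\in(\alpha_i,1]$,
\[
n^{1/4}\left(\frac{\Phi_i(t)}{\sqrt n}-\big(x_{\alpha_i}(t),y_{\alpha_i}(t)\big)\right)\Longrightarrow\frac{Z_i(t)}{\sqrt t\,\sin\theta}\,(\pi-\theta,-\theta),\qquad\theta=\theta_{\alpha_i}(t).
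\]
\item[(c)] If $\alpha_i=\alpha_{i'}=\alpha$ and $t\in(\alpha,1]$ is fixed, the indicator of $\{\Phi_i(t)=\Phi_{i'}(t)\}$ converges to the indicator of $\{Z_i(t)=Z_{i'}(t)\}$. In particular,
\[
\prob\big(\Phi_i(t)=\Phi_{i'}(t)\big)\longrightarrow\operatorname{erfc}\left(\frac{|h_i-h_{i'}|}{2\sqrt{\tau_\alpha(t)}}\right).
\]
\end{enumerate}
\end{thm}

Part (c) concerns exact equality of boxes. For $t=1$ it gives the limiting probability that two nearby numbers create the same box. Our second theorem controls all routes at once.

\begin{thm}[Uniform rate of convergence]\label{thm:rate}
For every $M>0$ there is a constant $C$ such that, for all large $n$,
\[
\prob\left(\sup_{0\le\alpha\le1}\ \max_{1\le j\le\ell_{n,\alpha}}\left|\frac{b_{n,\alpha}(j)}{\sqrt n}-\beta_\alpha\Big(\frac j{\sqrt n}\Big)\right|>\frac{C\sqrt{\log n}}{n^{1/4}}\right)\le n^{-M}.
\]
\end{thm}

By Theorem~\ref{thm:main} the exponent $1/4$ is optimal. We make no such claim for the logarithmic factor.

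Take $N=1$, $h_1=0$ and $t=1$ in Theorem~\ref{thm:main}(b), and write $u=F^{-1}(\alpha)=2\cos\theta$. We find that the new box $(x,y)$ has Gaussian fluctuations along the tangent to the limit shape, with
\[
\frac{x-y-u\sqrt n}{n^{1/4}}\Longrightarrow\mathcal N\Big(0,\frac\pi3\sqrt{4-u^2}\Big),\qquad
\frac{\ell_{n,\alpha}-\kappa(\alpha)\sqrt n}{n^{1/4}}\Longrightarrow\mathcal N\Big(0,\frac{2\theta^2\sin\theta}{3\pi}\Big).
\]
This establishes the Gaussian limit conjectured in \cite{MS26} (Conjecture~1.5 of the arXiv version). Our proofs use neither \eqref{eq:RS} nor the results of \cite{MS26}.

\section{Preliminary remarks}

Throughout, $C$ denotes a positive constant that may change from line to line. Let
\[
\Omega(u)=\frac2\pi\Big(u\arcsin\frac u2+\sqrt{4-u^2}\Big)\quad(|u|\le2),\qquad\Omega(u)=|u|\quad(|u|>2)
\]
be the Logan--Shepp--Vershik--Kerov curve. The relations \eqref{eq:coords} say that $x-y=2\sqrt t\cos\theta$ and $x+y=\sqrt t\,\Omega(2\cos\theta)$. So the level sets of $t$ are dilations of this curve. The limiting bumping routes are the level sets of
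\[
A(x,y)=tF(2\cos\theta)=\frac t\pi(\pi-\theta+\sin\theta\cos\theta),
\]
a function homogeneous of degree $2$, with $A(x,0)=x^2/4$ and $A(0,y)=0$.

Thus \eqref{eq:RS} says that $A$ is nearly conserved along a route. The idea of the proof is that $A$ has a discrete counterpart $R$ which is exactly a martingale along the route. In Section~\ref{sec:mart} we construct $R$, together with an explicit function $V$ for which $R^2-V$ is also a martingale. In Section~\ref{sec:regular} we prove a local semicircle law, which shows that $R$ is close to $A$ and that $V$ is close to the clock $\tau$. This identifies the quadratic variation of $R$ in Section~\ref{sec:one}, without any need to know the law of the microscopic environment seen from the route. Section~\ref{sec:finish} treats several routes together and completes the proofs.

We first record two calculations.

\begin{lem}\label{lem:A}
The pair $(t,A)$ is a smooth coordinate system on the open quadrant, and at fixed $t$,
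\begin{equation}\label{eq:tangent}
\frac{\partial}{\partial A}(x,y)=\frac{(\pi-\theta,-\theta)}{\sqrt t\,\sin\theta}.
\end{equation}
The partial derivative $A_x$ is continuous on the closed quadrant minus the origin, and equals $1/\gamma_\alpha(t)$ at $(x_\alpha(t),y_\alpha(t))$. Moreover,
\begin{equation}\label{eq:gradA}
C^{-1}(x+y)\le A_x\le C(x+y),\qquad 0\le A_y\le C(x+y)^{4/3}y^{-1/3}.
\end{equation}
\end{lem}

\begin{proof}
We have $(x_\theta,y_\theta)=\frac{2\sqrt t}\pi\sin\theta\,(\theta-\pi,\theta)$ and $A_\theta=-\frac{2t}\pi\sin^2\theta$, and the Jacobian of \eqref{eq:coords} is $\frac2\pi\sin^2\theta$. This gives the first assertion. Solving $x_\theta A_x+y_\theta A_y=A_\theta$ and $xA_x+yA_y=2A$ yields
\[
A_x=\sqrt t\,\frac{\theta(\pi-\theta)+\sin^2\theta}{\pi\sin\theta},\qquad
A_y=\sqrt t\,\frac{(\pi-\theta)^2-\sin^2\theta}{\pi\sin\theta}.
\]
The first fraction extends to a positive continuous function on $[0,\pi]$, and the second lies between $0$ and $C/\theta$. Finally, $\sqrt t$ is comparable to $x+y$, and $y\le C\sqrt t\,\theta^3$.
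\end{proof}

Put $\cE(u)=(4-u^2)_+^{3/2}/(12\pi)$ and $\psi=\cE\circ F^{-1}$ on $[0,1]$. Then $\tau_\alpha(t)=t^{3/2}\psi(\alpha/t)$ for $t\ge\alpha$. We use this formula for all $\alpha\ge0$, so that $\tau_{n\alpha}(nt)=n^{3/2}\tau_\alpha(t)$.

\begin{lem}\label{lem:E}
The function $\psi$ is $1$-Lipschitz, and $0<\tau_\alpha'(t)\le C\sqrt t$ for $t>\alpha>0$. For all real $u$,
\begin{equation}\label{eq:E}
-\int_{v<u}v\rho(v)\,dv=2\cE(u),\qquad\iint_{v<u<v'}\frac{\rho(v)\rho(v')}{v'-v}\,dv\,dv'=\cE(u).
\end{equation}
\end{lem}

\begin{proof}
From $\cE'(u)=-u\rho(u)/2$ we get the first identity in \eqref{eq:E} and $\psi'(F(u))=-u/2$. Hence $\tau_\alpha'(t)=\frac12\sqrt t\,(3\cE(u)+uF(u))$, where $F(u)=\alpha/t$. The last factor is positive for $u\ge0$. It vanishes at $-2$ and has derivative $F(u)-u\rho(u)/2>0$ on $(-2,0]$, so it is positive there too.

Call the double integral $J(u)$. It is continuous and vanishes for $|u|\ge2$. For smooth $\varphi$, the fact that $\mathrm{p.v.}\int\rho(v')(v-v')^{-1}dv'=v/2$ on $[-2,2]$ gives
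\[
\int\varphi'J=\frac12\iint\frac{\varphi(v')-\varphi(v)}{v'-v}\rho(v)\rho(v')\,dv\,dv'=\frac12\int v\varphi(v)\rho(v)\,dv.
\]
So $J'=\cE'$, and therefore $J=\cE$.
\end{proof}

\section{Plancherel growth and two martingales}\label{sec:mart}

Let $\lambda$ be a Young diagram with $k$ boxes, and let $f^\lambda$ be its number of standard tableaux. We identify each addable or removable box $(x,y)$ with its \textbf{content} $x-y$. The letter $a$ will range over addable boxes and $c$ over removable ones. These two sets of integers interlace strictly, with an addable box at each end. Set
\[
p_\lambda(a)=\frac{f^{\lambda+a}}{(k+1)f^\lambda},\qquad r_\lambda(c)=\frac{kf^{\lambda-c}}{f^\lambda}.
\]
The probability measures $p_\lambda$ and $r_\lambda/k$ are Kerov's \textbf{transition} and \textbf{cotransition measures}. Kerov \cite{Kerov93,Kerov00} showed that
\begin{equation}\label{eq:GH}
G_\lambda(z):=\frac{\prod_c(z-c)}{\prod_a(z-a)}=\sum_a\frac{p_\lambda(a)}{z-a},\qquad
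H_\lambda(z):=\frac1{G_\lambda(z)}=z-\sum_c\frac{r_\lambda(c)}{z-c}.
\end{equation}
We often omit the subscript $\lambda$. The product formula gives
\begin{equation}\label{eq:add}
H_{\lambda+a}(z)=H(z)\big(1-(z-a)^{-2}\big).
\end{equation}
Taking residues, we obtain
\begin{equation}\label{eq:residues}
r_{\lambda+a}(c)=r(c)-\frac{r(c)}{(a-c)^2}\quad(c\ne a),\qquad
r_{\lambda+a}(a)=\frac1{p(a)}=1+\sum_c\frac{r(c)}{(a-c)^2}.
\end{equation}

The \textbf{Plancherel growth process} $(\lambda^k)_{k\ge0}$ is the Markov chain that starts at the empty diagram and adds the box $a$ to $\lambda$ with probability $p_\lambda(a)$. Let $(\cF_k)$ be its filtration. The law of $\lambda^k$ is the Plancherel measure $(f^\lambda)^2/k!$. The shapes formed by the $k$ smallest entries of $T_n$, for $0\le k\le n$, are distributed as this process and are independent of the order statistics of $X_1,\dots,X_n$; see \cite[Section~3]{RS16}. We identify these shapes with $\lambda^0,\dots,\lambda^n$.

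We follow routes in the lazy parametrization of \cite{MMS}. For $k\ge m\ge0$, define an addable box $\xi_m(k)$ of $\lambda^k$ as follows. The box $\xi_m(m)$ lies in the first row. If the box added at step $k+1$ is not $\xi_m(k)$, then $\xi_m(k+1)=\xi_m(k)$. Otherwise $\xi_m(k+1)$ is the addable box of $\lambda^{k+1}$ in the next row, that is, the largest addable content below $\xi_m(k)$.

This is the bumping rule. Indeed, if $m(t)=\#\{i\le n:X_i\le t\}$, then the route of $\alpha$ in $T_n$ consists of the boxes $\xi_{m(\alpha)}(k)$ for $m(\alpha)\le k\le n$, and
\begin{equation}\label{eq:Phi}
\Phi_{n,\alpha}(t)\text{ is the box }\xi_{m(\alpha)}\big(m(t)\big)\text{ of }\lambda^{m(t)}.
\end{equation}

For an addable box $\xi$ of $\lambda$, define
\begin{equation}\label{eq:RV}
R(\lambda,\xi)=\sum_{c<\xi}r(c),\qquad
V(\lambda,\xi)=\sum_{c<\xi}(1-c)r(c)-\sum_{c<\xi<c'}\frac{r(c)r(c')}{c'-c+1}.
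\end{equation}
A double sum of this form, with the transition measure in place of $r$, appears in the variance formula of Marciniak and \'Sniady \cite{MS24,MS26}. Write $R_m(k)$ and $V_m(k)$ for the values of \eqref{eq:RV} at $(\lambda^k,\xi_m(k))$. Then $R_m(m)=m$, and we set $R_m(k)=m$ for $k<m$ as well.

The bumping rule preserves the weak order of contents, and two routes that meet stay together. Hence $R_m(k)$ is nondecreasing in $m$. By interlacing, for $m,m'\le k$ we have $R_m(k)=R_{m'}(k)$ if and only if $\xi_m(k)=\xi_{m'}(k)$.

\begin{lem}\label{lem:mart}
The processes $R_m(k)$ and $R_m(k)^2-V_m(k)$, $k\ge m$, are martingales. If $\lambda^k=\lambda$, $\xi_m(k)=\xi$ and the next box added is $a$, the increment of $R_m$ is
\begin{equation}\label{eq:incr}
I_\xi(a)=\begin{cases}1+\sum_{c>\xi}r(c)(a-c)^{-2}&\text{if }a<\xi,\\[2pt]-\sum_{c<\xi}r(c)(a-c)^{-2}&\text{if }a\ge\xi.\end{cases}
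\end{equation}
\end{lem}

\begin{proof}
Whether or not $a=\xi$, a removable box of $\lambda+a$ lies to the left of $\xi_m(k+1)$ exactly when its content is at most $\xi-1$. So the sums in \eqref{eq:RV} are split at the same place before and after the step. Now \eqref{eq:incr} follows from \eqref{eq:residues}.

For the martingale property we use nested contours, a device familiar from Macdonald processes \cite{BC}. Let $\Gamma_1,\Gamma_2$ be positively oriented rectangles. Each crosses the real axis once in $(\xi-1,\xi)$ and once at a non-integer point to the left of $-k-2$. We require $\Gamma_1$ to enclose both $\Gamma_2$ and $\Gamma_2-1$. All contour integrals include the factor $1/(2\pi i)$.

We claim that, both before and after the step,
\begin{equation}\label{eq:contour}
R=-\oint_{\Gamma_2}H(w)\,dw,\qquad
R^2-V=\oint_{\Gamma_2}\oint_{\Gamma_1}H(z)H(w)\frac{z-w}{z-w+1}\,dz\,dw.
\end{equation}
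The first formula is immediate from \eqref{eq:GH}. For the second, note that for $w\in\Gamma_2$,
\[
\oint_{\Gamma_1}\frac{H(z)\,dz}{z-w+1}=H(w-1)-\sum_{c\le\xi-1}\frac{r(c)}{c-w+1}=w-1+\sum_{c'\ge\xi}\frac{r(c')}{c'-w+1}.
\]
The last expression is holomorphic inside $\Gamma_2$, and its integral against $H(w)$ is $V$. This proves \eqref{eq:contour}.

Let $L=G'/G$. By \eqref{eq:add}, the expected increment of $H(z)$ is $L(z)$. There are equally many addable and removable boxes to the left of $\xi$, so $\oint L=0$ on either contour. Thus $R_m$ is a martingale.

Next put $d=z-w$. We have
\[
\sum_a\frac{p(a)}{(z-a)^2(w-a)^2}=\partial_z\partial_w\frac{G(w)-G(z)}{z-w}=-\frac{G'(z)+G'(w)}{d^2}+\frac{2(G(z)-G(w))}{d^3}.
\]
By \eqref{eq:add}, the expected increment of the integrand of the double integral in \eqref{eq:contour} is therefore
\[
S(z,w)-\frac{S(z,w)}d+\frac{2H(w)}{d^2(d+1)}-\frac{2H(z)}{d^2(d+1)},\qquad S(z,w)=H(w)L(z)+H(z)L(w).
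\]
Each of the four terms integrates to zero.

For the first, use $\oint L=0$. The second is antisymmetric in $z$ and $w$. Moving the $z$-contour just inside $\Gamma_2$ and exchanging the names of the variables shows that
\[
2\oint_{\Gamma_2}\oint_{\Gamma_1}\frac{S(z,w)}{z-w}\,dz\,dw=\oint_{\Gamma_2}S(w,w)\,dw=-2\oint_{\Gamma_2}H'(w)\,dw=0.
\]
For the third, integrate first in $z$: both poles are enclosed and their residues cancel. For the fourth, integrate first in $w$: neither $z$ nor $z+1$ is enclosed by $\Gamma_2$.
\end{proof}

\section{Plancherel measure and regular diagrams}\label{sec:regular}

Let $\omega_\lambda$ be the \textbf{profile} of $\lambda$, so that the boundary of the diagram is the curve $x+y=\omega_\lambda(x-y)$. Fix $\eps=1/100$. Call a diagram $\lambda$ with $k$ boxes \textbf{regular} if all its addable contents satisfy $|a|\le2\sqrt k+k^{1/6+\eps}$ and if, for all real $u$,
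\begin{align}
\big|p_\lambda((-\infty,u])-F(u/\sqrt k)\big|&\le k^{-1/2+\eps},\label{eq:reg-p}\\
\big|r_\lambda((-\infty,u])-kF(u/\sqrt k)\big|&\le k^{1/2+\eps},\label{eq:reg-r}\\
\big|\omega_\lambda(u)-\sqrt k\,\Omega(u/\sqrt k)\big|&\le k^{\eps}.\label{eq:reg-omega}
\end{align}

\begin{lem}\label{lem:regular}
For every $M$, the diagram $\lambda^k$ is regular with probability $1-O(k^{-M})$.
\end{lem}

For central limit theorems on polynomial statistics of the profile and of the transition measure, see \cite{IO}. Here we need bounds that hold on short intervals. We obtain them from a loop equation, following the strategy of Bourgade, Mody and Pain for $\beta$-ensembles \cite{BMP}. Discrete loop equations were used to prove rigidity in \cite{GH}.

\begin{proof}
Write $g(z)=\sqrt k\,G_\lambda(\sqrt k\,z)$, and let $g_*(z)=\frac12(z-\sqrt{z^2-4})$ be the Cauchy transform of $\rho$. Throughout the proof, $z=u+is$ with $|u|\le2$ and $s>0$. Put
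\[
\zeta=\sqrt k\,z,\quad\eta=\sqrt k\,s,\quad\Delta=|z^2-4|^{1/2},\quad Q=g^2-zg+1=(g-g_*)(g-1/g_*).
\]
Since $\re(z^2-4)<0$, we have $\im(1/g_*)\ge s/2+\Delta/3$. Also $\im g<0$, so $|g-1/g_*|\ge s/2+\Delta/3$. It follows that $|g-g_*|\le|g-1/g_*|+\Delta\le4|g-1/g_*|$, and hence
\begin{equation}\label{eq:stability}
|g-g_*|\le C\min\big(|Q|/s,\ |Q|/\Delta,\ |Q|^{1/2}\big).
\end{equation}
The identity $(2g-z)^2=4Q+z^2-4$ gives
\begin{equation}\label{eq:img}
2|\im g|\le|2g-z|\le2|Q|^{1/2}+\Delta.
\end{equation}

\emph{Step 1: a moment bound.} In this step $\lambda$ has the Poissonized Plancherel law $\Pi(\lambda)=e^{-k}k^{|\lambda|}(f^\lambda/|\lambda|!)^2$. Fix an integer $l\ge1$, on which constants may depend. We show that
\begin{equation}\label{eq:moment}
\|g(z)-g_*(z)\|_{L^{2l}}\le\frac{C}{\eta(1+s)^2}
\end{equation}
whenever $\eta$ exceeds a large enough constant.

The definitions give $\Pi(\lambda+a)r_{\lambda+a}(a)=k\,\Pi(\lambda)p_\lambda(a)$. Multiply by $\varphi(\lambda+a)/(\zeta-a)$, where $\varphi$ is a bounded function, sum over $\lambda$ and $a$, and use \eqref{eq:GH}. The result is
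\begin{equation}\label{eq:loop}
\E\Big[\varphi(\lambda)\big(kG(\zeta)+H(\zeta)-\zeta\big)\Big]=-k\,\E\sum_ap(a)\frac{\varphi(\lambda+a)-\varphi(\lambda)}{\zeta-a}.
\end{equation}
Take $\varphi=G(\zeta)Q^{l-1}\overline Q{}^{\,l}$, so that the left side is $\E|Q|^{2l}$.

Adding the box $a$ multiplies $g$ by $1+e_a$, where $e_a=((\zeta-a)^2-1)^{-1}$. For $\eta\ge2$ we have $|e_a|\le2|\zeta-a|^{-2}\le2\eta^{-2}$. The resulting change of $Q$ is $e_ag(2g-z)+e_a^2g^2$. With $Y=|Q|+|g||2g-z|+\eta^{-2}|g|^2$, it follows that
\[
|\varphi(\lambda+a)-\varphi(\lambda)|\le C|G(\zeta)|\,|e_a|\,Y\big(|Q|+\eta^{-2}Y\big)^{2l-2}.
\]
Moreover $\sum_ap(a)|e_a|/|\zeta-a|\le2\eta^{-2}|\im G(\zeta)|$. So \eqref{eq:loop} gives
\begin{equation}\label{eq:recursive}
\E|Q|^{2l}\le C\,\E\Big[\eta^{-2}|g|\,|\im g|\,Y\big(|Q|+\eta^{-2}Y\big)^{2l-2}\Big].
\end{equation}

Set $\delta=1/(\eta s)$ if $s>1$, and $\delta=(\Delta+\eta^{-1})/\eta$ if $s\le1$. In both cases $\eta^{-2}\le\delta$, and we claim that
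\begin{equation}\label{eq:two-bounds}
\eta^{-2}|g|\,|\im g|\,Y\le C\big(\eta^{-2}|Q|^2+\delta|Q|+\delta^2\big),\qquad\eta^{-2}Y\le C(|Q|+\delta).
\end{equation}
For $s>1$ this holds because $|g|\le1/s$ and $Y\le C$. For $s\le1$, put $J=|Q|^{1/2}+\Delta+\eta^{-1}$. By \eqref{eq:img},
\[
|\im g|\le J,\qquad|g|\le C(1+|Q|^{1/2}),\qquad Y\le C(1+|Q|^{1/2})J.
\]
As $\Delta$ is bounded, we get $|g||\im g|Y\le C(|Q|^2+|Q|+(\Delta+\eta^{-1})^2)$ and $Y\le C(1+|Q|)$. This proves \eqref{eq:two-bounds}.

Substituting in \eqref{eq:recursive} gives
\[
\E|Q|^{2l}\le C\eta^{-2}\,\E|Q|^{2l}+C\delta\,\E(|Q|+\delta)^{2l-1}.
\]
For large $\eta$ the first term can be absorbed in the left side, and H\"older's inequality yields $\|Q\|_{L^{2l}}\le C\delta$. Now \eqref{eq:moment} follows from \eqref{eq:stability}: use its first bound if $s>1$, its second if $s\le1$ and $\Delta\ge1/\eta$, and its third otherwise.

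\emph{Step 2: fixed size.} The event $|\lambda|=k$ has $\Pi$-probability at least $C^{-1}k^{-1/2}$, and conditionally on it $\lambda$ has the law of $\lambda^k$. Let $s_0=k^{-1/2+\eps/2}$. Apply Markov's inequality with large $l$ on a grid of polynomial size, and note that $g-g_*$ is $2k$-Lipschitz for $s\ge s_0$. We find that for $\lambda=\lambda^k$, with probability $1-O(k^{-M})$,
\begin{equation}\label{eq:local}
|g(z)-g_*(z)|\le\frac{k^{-1/2+\eps/4}}{s(1+s)^2}\qquad\text{for all }|u|\le2,\ s_0\le s\le k.
\end{equation}
By \cite[Theorem~1.2]{BDJ}, all moments of $(\lambda^k_1-2\sqrt k)/k^{1/6}$ converge, where $\lambda^k_1$ is the length of the first row. By symmetry the same holds for the first column. So the required bound on addable contents also holds with probability $1-O(k^{-M})$. Assume both events from now on.

\emph{Step 3: inversion.} Let $\bar p,\bar r$ be the images of $p_\lambda$ and $r_\lambda/k$ under division by $\sqrt k$, and let $\bar\omega(v)=\omega_\lambda(\sqrt k\,v)/\sqrt k$. Consider the three signed measures
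\[
\nu=\bar p-\rho\,dv,\qquad\nu=\bar r-\rho\,dv,\qquad\nu=\tfrac12(\bar\omega'-\Omega')\,dv.
\]
For large $k$, each has total mass zero, support in $[-3,3]$ and total variation at most $6$, and satisfies $\nu\ge-dv$. Their Cauchy transforms $G_\nu(z)=\int(z-v)^{-1}d\nu(v)$ are, respectively,
\[
g-g_*,\qquad1/g_*-1/g,\qquad-\log(g/g_*).
\]
The last formula follows by integration by parts from \eqref{eq:GH}, because $\frac12\omega_\lambda''=\sum_a\delta_a-\sum_c\delta_c$ and $\frac12\Omega''$ is the arcsine density. The logarithm is the principal one, since $|\im G_\nu|<\pi$.

As $|g_*|$ is comparable to $1/(1+s)$, \eqref{eq:local} shows that $|g/g_*-1|\le1/2$ and that all three transforms are at most $Ck^{-1/2+\eps/4}/s$ in absolute value for $s_0\le s\le k$. For $s\ge k$ they are $O(s^{-2})$.

We now use a form of Pleijel's inversion formula. The function
\[
v\longmapsto\frac12+\frac1\pi\arctan\frac{u-v}{s_0}+\frac1\pi\,\frac{s_0(u-v)}{(u-v)^2+s_0^2}
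\]
differs from $1_{\{v\le u\}}$ by at most $Cs_0^2/((u-v)^2+s_0^2)$. Its integral against $\nu$ equals
\[
\frac1\pi\re\Big(\int_{s_0}^\infty G_\nu(u+is)\,ds+s_0G_\nu(u+is_0)\Big).
\]
Since $|\nu|\le\nu+2\,dv$, we conclude that
\[
|\nu((-\infty,u])|\le C\Big(s_0+s_0|G_\nu(u+is_0)|+\int_{s_0}^\infty|G_\nu(u+is)|\,ds\Big)\le Ck^{-1/2+\eps/2}.
\]
This proves \eqref{eq:reg-p}--\eqref{eq:reg-omega} on $[-2\sqrt k,2\sqrt k]$ for large $k$. Outside this interval they follow from the monotonicity of distribution functions, and of $\omega_\lambda(u)-|u|\ge0$ on each half-line.
\end{proof}

The remaining lemmas of this section are deterministic, and $k$ is assumed large in all of them. The first compares $R$ with $A$.

\begin{lem}\label{lem:position}
Let $\lambda$ be regular with $k$ boxes, and let $(b,j)$ be an addable box of content $\xi$. There is a point $(x^*,y^*)$ with $t$-coordinate $k$, at distance $O(k^{1/6+\eps})$ from $(b,j)$, such that
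\[
A(x^*,y^*)=R(\lambda,\xi)+O(k^{1/2+\eps}).
\]
Furthermore, $A(b,j)=R(\lambda,\xi)+O(k^{2/3+\eps})$.
\end{lem}

\begin{proof}
Choose the point so that $x^*-y^*$ is the element of $[-2\sqrt k,2\sqrt k]$ nearest to $\xi$. Then $A(x^*,y^*)=kF(\xi/\sqrt k)$, and the displayed estimate follows from \eqref{eq:reg-r}.

We have $b-j=\xi$ and $b+j=\omega_\lambda(\xi)+2$. If $\xi\ge-2\sqrt k$, regularity gives $j-y^*=O(k^\eps)$ and $b-x^*=O(k^{1/6+\eps})$. By \eqref{eq:gradA},
\[
|A(b,j)-A(x^*,y^*)|\le C\big(k^{1/2}|b-x^*|+k^{2/3}|j-y^*|^{2/3}\big)\le Ck^{2/3+\eps}.
\]
If $\xi<-2\sqrt k$, then $x^*=0$, $b=O(k^\eps)$ and $j-y^*=O(k^{1/6+\eps})$. In this case $A(x^*,y^*)=A(0,j)=0$, and $A(b,j)=O(k^{1/2+\eps})$ by \eqref{eq:gradA}.
\end{proof}

Next we estimate the increments \eqref{eq:incr}.

\begin{lem}\label{lem:incr}
Let $\lambda$ be regular with $k$ boxes. For all addable boxes $\xi$ and $a$,
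\begin{equation}\label{eq:jump}
|I_\xi(a)|\le\frac{Ck^{1/2+\eps}}{1+|a-\xi|}.
\end{equation}
For addable boxes $\xi<\xi'$,
\begin{equation}\label{eq:cross}
\sum_ap(a)\,|I_\xi(a)I_{\xi'}(a)|\le\frac{Ck^{1+5\eps}}{R(\lambda,\xi')-R(\lambda,\xi)}.
\end{equation}
If also $\delta\le R(\lambda,\xi)/k\le1-\delta$ for a fixed $\delta>0$, then for $k$ large in terms of $\delta$,
\begin{equation}\label{eq:lower}
\sum_ap(a)\big(I_{\xi'}(a)-I_\xi(a)\big)^2\ge C_\delta^{-1}k^{1/2-5\eps}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:reg-p} and \eqref{eq:reg-r}, the atoms satisfy $p(a)\le2k^{-1/2+\eps}$ and $r(c)\le2k^{1/2+\eps}$. In each sum in \eqref{eq:incr} we have $|a-c|=|a-\xi|+|\xi-c|$, and the numbers $|\xi-c|$ are distinct positive integers. Together with $|a-\xi|\le6\sqrt k$, this proves \eqref{eq:jump}.

Consequently the left side of \eqref{eq:cross} is at most
\[
Ck^{1/2+3\eps}\sum_a\frac1{(1+|a-\xi|)(1+|a-\xi'|)}\le\frac{Ck^{1/2+3\eps}\log k}{\xi'-\xi}.
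\]
Since $R(\lambda,\xi')-R(\lambda,\xi)\le2k^{1/2+\eps}(\xi'-\xi)$, we get \eqref{eq:cross}.

For \eqref{eq:lower}, keep only the term $a=\xi$. By \eqref{eq:residues}, $p(\xi)\ge C^{-1}k^{-1/2-\eps}$. The hypothesis keeps $\xi/\sqrt k$ in a compact subset of $(-2,2)$, so \eqref{eq:reg-r} gives $r([\xi-k^{2\eps},\xi))\ge C_\delta^{-1}k^{1/2+2\eps}$. Therefore $I_\xi(\xi)\le-C_\delta^{-1}k^{1/2-2\eps}$, while $I_{\xi'}(\xi)>0$.
\end{proof}

Finally we compare $V$ with the clock.

\begin{lem}\label{lem:V}
Suppose $\lambda$ has $k$ boxes and is either regular or obtained from a regular diagram by adding one box. For every addable $\xi$,
\[
V(\lambda,\xi)=k^{3/2}\psi\big(R(\lambda,\xi)/k\big)+O(k^{1+2\eps}).
\]
\end{lem}

\begin{proof}
By \eqref{eq:residues}, adding a box to a regular diagram changes $r$ by $O(k^{1/2+\eps})$ in total variation. So in both cases the rescaled cotransition measure $\bar r$ is supported in $[-3,3]$, and its distribution function is within $\delta=Ck^{-1/2+\eps}$ of $F$. Let $u=\xi/\sqrt k$. By integration by parts and \eqref{eq:E}, the first sum defining $V$ equals $k^{3/2}(2\cE(u)+O(\delta))$.

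The double sum, divided by $k^{3/2}$, equals
\[
\iint_{v<u<v'}\frac{d\bar r(v)\,d\bar r(v')}{v'-v+k^{-1/2}}=\int_0^\infty\!\!\int_0^\infty\frac{2\,\bar r([u-s,u))\,\bar r((u,u+s'])}{(s+s'+k^{-1/2})^3}\,ds\,ds'.
\]
Replacing $\bar r$ by the semicircle law changes the numerator on the right by at most $C(\delta\min(s+s',1)+\delta^2)$. It therefore changes the integral by $O(\delta\log k+\delta^2\sqrt k)=O(k^{-1/2+2\eps})$. After this replacement, dropping $k^{-1/2}$ from the denominator on the left costs $O(k^{-1/2}\log k)$, and what remains is $\cE(u)$ by \eqref{eq:E}.

Hence $V=k^{3/2}\cE(u)+O(k^{1+2\eps})$. To conclude, recall that $\cE(u)=\psi(F(u))$, that $|R/k-F(u)|\le\delta$, and that $\psi$ is Lipschitz.
\end{proof}

\section{The martingale of a single route}\label{sec:one}

Write $\langle\,\cdot\,\rangle$ for the predictable quadratic variation.

\begin{lem}\label{lem:one}
As $K\to\infty$, the following hold.
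\begin{itemize}
\item[(i)] Uniformly over $\sqrt K\le m\le k\le K$, we have $K^{-3/2}\big(\langle R_m\rangle_k-\tau_m(k)\big)\to0$ in probability.
\item[(ii)] For every $M$ there is $C$ such that, with probability $1-O(K^{-M})$,
\[
\max_{0\le m\le k\le K}|R_m(k)-m|\le CK^{3/4}\sqrt{\log K}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $m$ and let $k_0=\max(m,\lceil\sqrt K\rceil)$. For $k\le k_0$ we trivially have $|R_m(k)-m|\le\lceil\sqrt K\rceil$. Let $\sigma$ be the first $k\ge k_0$ at which $\lambda^k$ is not regular or $|R_m(k)-m|>K^{9/10}$. For $k_0\le k\le K$ define the predictable processes
\[
U_k=\langle R_m\rangle_{k\wedge\sigma}-\langle R_m\rangle_{k_0},\qquad B_k=U_k-\tau_m(k\wedge\sigma)+\tau_m(k_0).
\]
If $\sigma>k_0$, then Lemma~\ref{lem:V}, the bound \eqref{eq:jump} and the Lipschitz property of $\psi$ give $|V_m(k)-\tau_m(k)|\le CK^{7/5}$ for $k_0\le k\le\sigma\wedge K$. By Lemma~\ref{lem:mart}, $V_m-\langle R_m\rangle$ is a martingale. Therefore
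\begin{equation}\label{eq:B}
\big|\E[B_l-B_k\mid\cF_k]\big|\le CK^{7/5}\qquad(k_0\le k\le l\le K).
\end{equation}
In particular $\E U_K\le CK^{3/2}$. Now
\[
B_l^2\le2\sum_{k_0<k\le l}(B_k-B_{k-1})(B_l-B_{k-1}).
\]
Condition each term on $\cF_{k-1}$. Since $U$ and $\tau_m$ are nondecreasing, we obtain
\begin{equation}\label{eq:B2}
\E B_l^2\le CK^{7/5}\big(\E U_K+\tau_m(K)\big)\le CK^{29/10}.
\end{equation}

We also need a tail bound for $U_K$, for which we use Khas'minskii's argument. Divide $[k_0,K]$ into at most $2K^{1/10}$ blocks of length at most $K^{9/10}$. By \eqref{eq:B} and Lemma~\ref{lem:E}, we have $\E[U_l-U_k\mid\cF_k]\le w:=CK^{7/5}$ whenever $k\le l$ lie in one block. The power $(U_l-U_k)^q$ is at most $q!$ times the sum of the products of $q$ increments with nondecreasing indices. Summing over the last index first and using predictability, we get by induction $\E[(U_l-U_k)^q\mid\cF_k]\le q!\,w^q$. Hence
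\[
\E\big[e^{(U_l-U_k)/(2w)}\mid\cF_k\big]\le2.
\]
Multiplying over the blocks and applying Markov's inequality gives $\prob(U_K>CK^{3/2})\le e^{-K^{1/10}}$.

Freedman's inequality \cite{Freedman} states that a martingale started at $0$, with increments bounded by $b$ in absolute value, reaches absolute value $x$ while its predictable quadratic variation is at most $v$ with probability at most $2\exp(-x^2/(2v+2bx))$. Apply it to $R_m(k\wedge\sigma)-R_m(k_0)$ with $b=CK^{1/2+\eps}$, $v=CK^{3/2}$, and $x$ a large multiple of $K^{3/4}\sqrt{\log K}$. With probability $1-O(K^{-M-1})$, the bound in (ii) then holds for the given $m$ up to time $\sigma\wedge K$.

On this event, $\sigma\le K$ is possible only if some $\lambda^k$ with $\sqrt K\le k\le K$ is not regular. Lemma~\ref{lem:regular} and a union bound over $m$ prove (ii). They also show that $\prob(\sigma\le K)\to0$, so \eqref{eq:B2} proves (i).
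\end{proof}

\section{Finishing the proof}\label{sec:finish}

We first prove a version of Theorem~\ref{thm:main} for the martingales. Let $m_i=m_i(n)$ be deterministic integers with $n^{-3/4}(m_i-\alpha_in)\to h_i$. Put
\[
Z_i^n(t)=n^{-3/4}\big(R_{m_i}(\lfloor nt\rfloor)-\alpha_in\big),\qquad0\le t\le2.
\]
For $i\ne i'$ with $\alpha_i=\alpha_{i'}$, let $\sigma^n_{ii'}$ be the first $k$ with $\xi_{m_i}(k)=\xi_{m_{i'}}(k)$, and let $\sigma_{ii'}$ be the meeting time of $Z_i$ and $Z_{i'}$.

\begin{thm}\label{thm:joint}
The vector $(Z_i^n)_{i\le N}$ converges in distribution to $(Z_i)_{i\le N}$ in the uniform topology on $[0,2]$. Jointly with it, the times $(\sigma^n_{ii'}/n)\wedge2$ converge to $\sigma_{ii'}\wedge2$.
\end{thm}

\begin{proof}
We use the martingale central limit theorem \cite[Theorem~VIII.3.33]{JS}. It applies to square-integrable vector martingales that satisfy the conditional Lindeberg condition and whose predictable covariations converge in probability, at each time, to a continuous deterministic function. Such martingales converge to the continuous Gaussian martingale with that covariation.

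By Lemma~\ref{lem:regular}, with probability tending to $1$ all $\lambda^k$ with $\min_im_i\le k\le3n$ are regular. By \eqref{eq:jump}, the Lindeberg sums vanish on this event for large $n$. Lemma~\ref{lem:one}(i) gives $\langle Z_i^n\rangle\to\tau_{\alpha_i}$ in probability, and the convergence is uniform by monotonicity. So $Z_i^n\Rightarrow Z_i$ for each $i$ separately.

For $i\ne i'$, let $S_{ii'}$ be the first $k$ with $|R_{m_i}(k)-R_{m_{i'}}(k)|\le n^{0.6}$. If $\alpha_i\ne\alpha_{i'}$, then $\prob(S_{ii'}\le2n)\to0$. If $\alpha_i=\alpha_{i'}=\alpha$, then $h_i\ne h_{i'}$, and the convergence just proved gives
\begin{equation}\label{eq:early}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\prob\big(S_{ii'}\le(\alpha+\delta)n\big)=0.
\end{equation}

\emph{Step 1: separated routes are uncorrelated.} By \eqref{eq:cross}, each step taken from a regular diagram before time $S_{ii'}\wedge2n$ contributes $O(n^{0.45})$ to $\langle R_{m_i},R_{m_{i'}}\rangle$. So with probability tending to $1$, the total variation of this covariation up to time $S_{ii'}\wedge2n$ is $O(n^{1.45})=o(n^{3/2})$.

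\emph{Step 2: close routes merge.} Suppose $\alpha_i=\alpha_{i'}=\alpha$ and $m_i<m_{i'}$. Fix $\delta>0$, write $S=S_{ii'}$, and work on the $\cF_S$-measurable event $(\alpha+\delta)n\le S\le2n$. The martingale $D_k=R_{m_{i'}}(k)-R_{m_i}(k)$ is nonnegative, and $D_S\le n^{0.6}$. Let $S'$ be the first $k\ge S$ at which one of the following occurs:
\begin{gather*}
D_k=0,\qquad D_k\ge n^{0.65},\qquad k\ge S+n^{0.9},\\
\lambda^k\text{ is not regular},\qquad|R_{m_i}(k)-\alpha n|>n^{0.9}.
\end{gather*}
For $S\le k<S'$ the ratio $R_{m_i}(k)/k$ stays away from $0$ and $1$, so \eqref{eq:lower} applies. Also $D_{S'}\le2n^{0.65}$ by \eqref{eq:jump}. Optional stopping gives
\[
C_\delta^{-1}n^{0.45}\,\E[S'-S\mid\cF_S]\le\E[D_{S'}^2\mid\cF_S]\le2n^{0.65}D_S\le2n^{1.25}.
\]
Hence the third alternative occurs at $S'$ with probability $O(n^{-0.1})$. The second has probability at most $n^{-0.05}$, again by optional stopping. The last two have probability $o(1)$ by Lemmas~\ref{lem:regular} and~\ref{lem:one}(ii).

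In view of \eqref{eq:early}, with probability tending to $1$ either $S_{ii'}>2n$, or
\begin{equation}\label{eq:merge}
0\le\sigma^n_{ii'}-S_{ii'}\le n^{0.9}\quad\text{and}\quad|R_{m_i}(k)-R_{m_{i'}}(k)|\le n^{0.65}\ \text{ for all }k\ge S_{ii'}.
\end{equation}

\emph{Step 3: identification of the limit.} Let $S_i=\min_{i'<i}S_{ii'}$, with $S_1=\infty$. Modify $R_{m_i}$ by replacing its increments after time $S_i$ with fresh independent centered Gaussian variables of variances $\tau_{m_i}(k+1)-\tau_{m_i}(k)$. Let $\widetilde Z_i^n$ be the resulting rescaled martingale. Its quadratic variation still tends to $\tau_{\alpha_i}$, and by Step~1 all the cross-variations tend to $0$. Therefore $(\widetilde Z_i^n)_i$ converges to the vector of independent processes $\widetilde Z_i=\widetilde W_i\circ\tau_{\alpha_i}$. By Skorokhod's representation we may assume that this convergence is almost sure.

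We show by induction on $i$ that $Z_i^n\to Z_i$ uniformly in probability. Let $\sigma_i$ be the first time $\widetilde Z_i$ meets some $Z_{i'}$ with $i'<i$ and $\alpha_{i'}=\alpha_i$. On compact intervals before $\sigma_i$ these paths stay apart from $\widetilde Z_i$, so asymptotically $S_i/n$ is not smaller than $\sigma_i\wedge2$.

If $\sigma_i<2$, the relevant difference $\widetilde Z_i-Z_{i'}$ is a Brownian motion run with the clock $2\tau_{\alpha_i}$, which is strictly increasing after $\alpha_i$. So it takes both signs immediately after $\sigma_i$. But up to time $S_i/n$ we have $\widetilde Z_i^n-Z_{i'}^n=Z_i^n-Z_{i'}^n$, and this difference never changes sign. Thus $(S_i/n)\wedge2\to\sigma_i\wedge2$ in probability.

Up to time $S_i/n$ the process $Z_i^n$ equals $\widetilde Z_i^n$. Afterwards, by \eqref{eq:merge}, it stays within $n^{-0.1}$ of a process $Z_{i'}^n$ for which $S_{ii'}=S_i$. If $\sigma_i<2$, then with probability tending to $1$ this index satisfies $Z_{i'}(\sigma_i)=\widetilde Z_i(\sigma_i)$, and any such $Z_{i'}$ agrees with $Z_i$ after $\sigma_i$. This completes the induction.

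Applied to the pair $i,i'$ alone, the same argument and \eqref{eq:merge} show that
\[
\big(Z_i^n,Z_{i'}^n,(\sigma^n_{ii'}/n)\wedge2\big)\Longrightarrow\big(Z_i,Z_{i'},\sigma_{ii'}\wedge2\big).
\]
Since $\sigma_{ii'}$ is a function of $(Z_i,Z_{i'})$, this identifies every subsequential joint limit of the paths and the merging times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The counting function $m(\cdot)$ is independent of the growth process, and $\sup_t|m(t)-nt|=O_\prob(\sqrt n)$. After conditioning on it, we may apply Theorem~\ref{thm:joint} with $m_i=m(\alpha_i+h_in^{-1/4})$.

By \eqref{eq:Phi}, $\Phi_i(t)=\Phi_{i'}(t)$ if and only if $\sigma^n_{ii'}\le m(t)$. Since $\prob(\sigma_{ii'}=t)=0$, this proves the convergence in (c). The explicit probability comes from the reflection principle for the difference of two independent Brownian motions.

Now fix $i$ and write $\alpha=\alpha_i$. For $m_i\le k\le n$, let $(b,j)$ be the box $\xi_{m_i}(k)$. By Lemmas~\ref{lem:regular} and~\ref{lem:position}, the following hold uniformly in $k$, with probability tending to $1$. First, $(b,j)/\sqrt n$ is within $o(n^{-1/4})$ of a point whose $(t,A)$-coordinates are
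\begin{equation}\label{eq:tA}
\Big(\frac kn,\ \alpha+n^{-1/4}\big(Z_i^n(k/n)+o(1)\big)\Big).
\end{equation}
Second,
\begin{equation}\label{eq:Abj}
A\Big(\frac b{\sqrt n},\frac j{\sqrt n}\Big)=\alpha+n^{-1/4}\big(Z_i^n(k/n)+o(1)\big).
\end{equation}
Take $k=m(t)$ in \eqref{eq:tA} and expand to first order using \eqref{eq:tangent}. Since $Z_i^n$ has a continuous limit, this gives (b).

The map $(t,A)\mapsto(x,y)$ is continuous up to the boundary $A=t$. So \eqref{eq:tA} also shows that $(b,j)/\sqrt n$ is uniformly close to $(x_\alpha,y_\alpha)$ evaluated at $(k/n)\vee\alpha$. In particular $\ell_i/\sqrt n\to\kappa(\alpha)$, and $j(s)/\sqrt n\to s$ uniformly, in probability.

For each $s$, choose $k$ so that $\xi_{m_i}(k)$ lies in row $j=j(s)$. Then $k/n\to t=y_\alpha^{-1}(s)$ uniformly in probability. By the mean value theorem,
\[
A\Big(\frac b{\sqrt n},\frac j{\sqrt n}\Big)-\alpha=A_x\Big(x',\frac j{\sqrt n}\Big)\left(\frac b{\sqrt n}-\beta_\alpha\Big(\frac j{\sqrt n}\Big)\right)
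\]
for some $x'$ between $b/\sqrt n$ and $\beta_\alpha(j/\sqrt n)$. By Lemma~\ref{lem:A}, the derivative tends to $1/\gamma_\alpha(t)$ uniformly in $s\in[0,\kappa(\alpha)]$. Comparing with \eqref{eq:Abj} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Apply Lemma~\ref{lem:regular} and Lemma~\ref{lem:one}(ii) at every size between $n^{1/4}$ and $n$, with a large enough exponent. Apply also Bernstein's inequality to $m(\alpha)$ for $\alpha\in\frac1n\mathbb Z$, and interpolate by monotonicity. With probability at least $1-n^{-M}$, all $\lambda^k$ with $n^{1/4}\le k\le n$ are then regular, and
\begin{align*}
|R_m(k)-m|&\le Ck^{3/4}\sqrt{\log n}&&(m\le k,\ n^{1/4}\le k\le n),\\
|m(\alpha)-\alpha n|&\le C\big(\sqrt{m(\alpha)\log n}+\log n\big)&&(0\le\alpha\le1).
\end{align*}
Work on this event. Let $(b,j)$ be a box on the route of some $\alpha$, say the box $\xi_{m(\alpha)}(k)$ with $m(\alpha)\le k\le n$. Put $b^*=\sqrt n\,\beta_\alpha(j/\sqrt n)$, so that $A(b^*,j)=\alpha n$.

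If $k<n^{1/4}$, then $b\le k+1$ and $b^*\le2\sqrt{\alpha n}\le Cn^{1/8}$, so $|b-b^*|\le Cn^{1/4}$.

If $k\ge n^{1/4}$, then Lemma~\ref{lem:position} and the two bounds above give
\[
|A(b,j)-A(b^*,j)|\le Ck^{3/4}\sqrt{\log n}.
\]
By \eqref{eq:gradA}, the left side is at least $C^{-1}(b+j)|b-b^*|$. By \eqref{eq:reg-omega}, $b+j\ge\sqrt k$. Hence $|b-b^*|\le Ck^{1/4}\sqrt{\log n}$. Since $k\le n$, dividing by $\sqrt n$ completes the proof.
\end{proof}

\end{document}
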